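\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Nonsmoothable $\Z\times\Z$-actions without gauge theory]{Nonsmoothable $\Z\times\Z$-actions on 4-manifolds without gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Nakamura's theorem that the connected sum of an Enriques surface and $S^2\times S^2$ carries a nonsmoothable $\Z\times\Z$-action with smoothable generators.
The action is explicit and exists on every smooth $4$-manifold, and the obstruction to smoothing it is the mean value inequality.
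\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A homeomorphism of a manifold $X$ is \emph{smoothable} if it is a diffeomorphism for some smooth structure on $X$.
A group action is smoothable if one smooth structure serves for all elements of the group.
This paper gives a short proof of the following theorem.

\begin{Theorem}\label{thm:main}
Let $X$ be any smooth $4$-manifold, for example the connected sum of an Enriques surface and $S^2\times S^2$.
Then $X$ has self-homeomorphisms $f_1$ and $f_2$ such that{\rm :}
\begin{enumerate}
\item $f_1f_2=f_2f_1$, and the resulting $\Z\times\Z$-action is faithful.
\item $f_1$ is smoothable, and so is $f_2$.
\item No smooth structure on $X$ makes both $f_1$ and $f_2$ diffeomorphisms, even of class $C^1$.
\end{enumerate}
\end{Theorem}

This contains the main theorem of Nakamura \cite[Theorem 1.1]{N}.
On the way we obtain the next statement, which contains \cite[Theorem 1.2]{N}.

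\begin{Theorem}\label{thm:single}
Every smooth $4$-manifold, in particular an Enriques surface, has a self-homeomorphism which is not of class $C^1$ for any smooth structure.
\end{Theorem}

Nakamura's proof combines Seiberg--Witten theory for families with the Hambleton--Kreck decomposition of the Enriques surface \cite{HK}, which rests on Freedman's work.
The later examples of Baraglia \cite{B} and Kato--Konno--Nakamura \cite{KKN} also depend on gauge theory; see \cite{K} for a survey.
The proof below uses only calculus.
We twist a ball to get a homeomorphism $g$ whose points of period two prevent it from being $C^1$.
We then find a diffeomorphism $f_1$ which commutes with $g$, and for which $f_2=gf_1$ is topologically conjugate to $f_1$.

Both ingredients have precedents.
The map $g$ is in the spirit of Harrison's unsmoothable maps \cite{H1,H2}, and Theorem~\ref{thm:single} is not new: Freedman and He \cite{FH} proved finer results of this kind for arbitrary smooth structures.
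The conjugacy between $f_1$ and $gf_1$ is a continuous form of the infinite repetition trick of Anderson \cite{A} and Mather \cite{M}.
To our knowledge, it has not been observed that these ideas together give Nakamura's theorem.

The proofs of both theorems occupy Sections~\ref{sec:constraint}--\ref{sec:comm} and quote nothing from the literature.
Section~\ref{sec:remarks} explains what gauge theory yields beyond these statements, and gives a variant in which every element of the group is smoothable.

\section{A constraint on $C^1$ maps}\label{sec:constraint}

The constraint used in \cite{N} is the vanishing of a Stiefel--Whitney class associated with two commuting diffeomorphisms.
We replace it by a standard local observation.
We say that a point $q$ has \emph{period two} under $g$ if $g(g(q))=q$ and $g(q)\neq q$.

\begin{Proposition}\label{prop:constraint}
Let $g$ be a $C^1$ self-map of a smooth manifold, and suppose that $g$ is the identity on an open set $W$.
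Then no point of $\overline{W}$ is a limit of points of period two.
\end{Proposition}

\begin{proof}
Let $p\in\overline{W}$, so that $g(p)=p$.
In a chart around $p$, the map $u=g-\id$ is defined and $C^1$ near $p$.
Its derivative $du$ vanishes on $W$, hence at $p$.
Choose a round ball $U$ centered at $p$ on which $\|du\|\leq 1$.
Suppose that $q$ lies in the neighborhood $U\cap g^{-1}(U)$ of $p$ and that $g(g(q))=q$.
Put $q'=g(q)$.
Then $u(q)=q'-q$ and $u(q')=q-q'$, so the mean value inequality on $U$ gives
$$
2|q'-q|=|u(q)-u(q')|\leq |q'-q|.
$$
Therefore $q'=q$.
\end{proof}

\section{A nonsmoothable self-homeomorphism}\label{sec:single}

Here we prove Theorem~\ref{thm:single}.
Fix a smooth chart $\R\times\R^3\subset X$.
Let $B$ be its closed unit ball, with poles $p_\pm=(\pm1,0)$, and put $C=B\setminus\{p_+,p_-\}$.
Let $D$ be the closed unit ball of $\R^3$.
Since $1-\tanh^2t=1/\cosh^2t$, the map
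$$
(t,v)\longmapsto [t,v]:=\Bigl(\tanh t,\ \frac{v}{\cosh t}\Bigr)
$$
is a homeomorphism from $\R\times D$ onto $C$.
It takes $\R\times\partial D$ onto $C\cap\partial B$, and $[t,v]\to p_\pm$ uniformly in $v$ as $t\to\pm\infty$.

\begin{Lemma}\label{lem:ext}
Let $k$ be a self-homeomorphism of $C$ of the form $k[t,v]=[t,k_t(v)]$, where each $k_t$ fixes $\partial D$ pointwise.
Then the extension of $k$ by the identity is a self-homeomorphism of $X$.
\end{Lemma}

\begin{proof}
The maps $k^{\pm1}$ preserve the slices $t=\mathrm{const}$, which shrink to the poles.
So they extend continuously to $B$ by fixing the poles.
These extensions fix $\partial B$ pointwise, and hence glue to the identity of $X\setminus\Int B$.
\end{proof}

Let $R_\theta$ be the rotation of $\R^3$ through the angle $\theta$ about a fixed axis through the origin, and put
$$
\psi_s(v)=R_{2\pi s(1-|v|)}(v)\qquad (s\in\R,\ v\in D).
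$$
Rotations preserve $|v|$, so $\psi_s\psi_{s'}=\psi_{s+s'}$.
Thus $\psi_s$ is a continuous flow on $D$, and it fixes $\partial D$ pointwise.
By Lemma~\ref{lem:ext}, the formula
$$
g[t,v]=[t,\psi_1(v)]
$$
defines a self-homeomorphism $g$ of $X$ which is the identity outside $C$.

Choose $v$ perpendicular to the axis with $|v|=1/2$.
Then $\psi_1$ exchanges $v$ and $-v$, so every point $[t,v]$ has period two under $g$.
These points converge to $p_+$ as $t\to\infty$.
But $p_+$ lies in the closure of the open set $X\setminus B$, on which $g$ is the identity.
These properties of $g$ are purely topological.
Hence, by Proposition~\ref{prop:constraint}, $g$ is not $C^1$ for any smooth structure on $X$, and Theorem~\ref{thm:single} follows.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:comm}

We first construct $f_1$.
Consider the vector field $\xi(x,y)=(1-x^2,-xy)$ on $\R\times\R^3$.
Multiply it by a compactly supported smooth function equal to $1$ on $B$, and extend the product by zero to $X$.
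Let $\phi_s$ be the resulting smooth flow.
Differentiation gives $\frac{\partial}{\partial t}[t,v]=\xi([t,v])$, so
$$
\phi_s[t,v]=[t+s,v].
$$
In particular, $\phi_s$ preserves $C$ and $X\setminus C$.
It commutes with $g$: on $C$ the two maps act on different coordinates, and outside $C$ the map $g$ is the identity.
Define
$$
f_1=\phi_1,\qquad f_2=gf_1.
$$

Then $f_1$ and $f_2$ commute.
Moreover, $f_1^af_2^b[t,v]=[t+a+b,\psi_b(v)]$.
Since $\psi_b\neq\id$ for $b\neq0$, this is the identity only if $a=b=0$.
This proves (1).

The map $f_1$ is a diffeomorphism for the given smooth structure.
To smooth $f_2$, use Lemma~\ref{lem:ext} to define a self-homeomorphism $h$ of $X$, equal to the identity outside $C$, by
$$
h[t,v]=[t,\psi_t(v)].
$$
On $C$ we have
$$
hf_1[t,v]=[t+1,\psi_{t+1}(v)]=[t+1,\psi_1(\psi_t(v))]=f_2h[t,v],
$$
while outside $C$ both $hf_1$ and $f_2h$ agree with $f_1$.
Hence $f_2=hf_1h^{-1}$.
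So $f_2$ is a diffeomorphism for the smooth structure whose charts are $\kappa\circ h^{-1}$, where $\kappa$ runs over the given charts.
This proves (2).

Finally, if $f_1$ and $f_2$ were $C^1$ diffeomorphisms for one smooth structure, then $g=f_2f_1^{-1}$ would be $C^1$ for that structure.
This was excluded in Section~\ref{sec:single}.
This proves (3) and completes the proof. \qed

\section{Remarks}\label{sec:remarks}

We close with two remarks, neither of which is needed above.
The first concerns the scope of the method.
The proof works unchanged in every dimension $n\geq3$, with $D$ the unit ball of $\R^{n-1}$ and $R_\theta$ the rotation in a fixed $2$-plane.
So the phenomenon in Theorem~\ref{thm:main} is not special to dimension four.
On the other hand, Nakamura's argument shows more than his theorem states.
His obstruction depends only on the action on cohomology and on $\mathrm{Spin}^c$-structures, so it also excludes commuting diffeomorphisms isotopic to his two maps.
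We do not recover this additional conclusion, since our maps are isotopic to the identity.

The second remark is that the nonsmoothability need not be caused by any single element of the group.
This can be arranged by a small change in the construction.

\begin{Proposition}\label{prop:all}
Every smooth $4$-manifold $X$ has a faithful nonsmoothable $\Z\times\Z$-action in which every element is smoothable.
\end{Proposition}

We use the following standard facts about topological entropy; see \cite[Chapter 3]{KH}.
It does not increase on passing to a compact invariant subset or to a factor.
It is multiplied by $j$ on passing to the $j$-th power, for $j\geq 1$.
It is finite for the restriction of a diffeomorphism to a compact invariant set, because this restriction is a Lipschitz map of a space of finite box dimension \cite[Theorem 3.2.9]{KH}.

\begin{proof}
Take a diffeomorphism of a $3$-ball which is the identity near the boundary and has positive entropy, such as one containing a Smale horseshoe.
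In $K=\{|v|\leq1/2\}\subset D$, choose a sequence of disjoint round balls shrinking to the origin.
Let $\sigma\colon D\to D$ be a rescaled copy of the $j$-th power of this diffeomorphism on the $j$-th ball, and the identity elsewhere.
Then $\sigma$ is a homeomorphism, and $\sigma|_K$ has infinite entropy.
By Lemma~\ref{lem:ext}, $\gamma[t,v]=[t,\sigma(v)]$ defines a self-homeomorphism of $X$.
Like $g$, it commutes with the flow $\phi_s$.
Fix an irrational number $\alpha$, and consider the action generated by $\phi_1$ and $\phi_\alpha\gamma$.

The element $(a,b)\neq(0,0)$ acts as $\phi_\tau\gamma^b$, where $\tau=a+b\alpha\neq0$.
In particular, the action is faithful.
The Alexander trick gives an isotopy $\chi_s$ $(0\leq s\leq1)$ of $D$ from $\id$ to $\sigma^b$ which fixes $\partial D$.
Extend it to all $s\in\R$ by $\chi_{s+1}=\sigma^b\chi_s$.
By Lemma~\ref{lem:ext}, $k[t,v]=[t,\chi_{t/\tau}(v)]$ defines a self-homeomorphism of $X$.
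As in Section~\ref{sec:comm}, we have $k\phi_\tau=\phi_\tau\gamma^bk$.
So $\phi_\tau\gamma^b$ is conjugate to the diffeomorphism $\phi_\tau$, and is therefore smoothable.

Suppose that the whole action is smooth for some smooth structure.
The group generated by $\phi_1$ acts freely and properly on $\Int B\cong\R\times\Int D$.
Hence the quotient $(\R/\Z)\times\Int D$ inherits a smooth structure, for which $\phi_\alpha\gamma$ induces the diffeomorphism
$$
(t,v)\longmapsto(t+\alpha,\sigma(v)).
$$
Its restriction to the compact invariant set $(\R/\Z)\times K$ has $\sigma|_K$ as a factor, and so has infinite entropy.
This is a contradiction.
\end{proof}

\end{document}
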